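\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\sech{\mathrm{sech}}

\begin{document}
\baselineskip=16pt

\centerline{\LARGE Loewner matrices of}
\bigskip
\centerline{\LARGE functions with positive commutators}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The bounded real functions $g$ for which $i[f(P),g(Q)]$ is nonnegative and nonzero for some
bounded real $f$ are determined. They are characterized by a conditional definiteness
property of the entrywise logarithms of their Loewner matrices, and also by a Dini condition
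on second differences. Such functions are always $C^1$ but, contrary to Kato's conjecture,
need not be analytic anywhere. When $f'$ and $g'$ decay like powers, the pairs $(f,g)$ are
also determined up to a dilation.
\end{abstract}

\section*{Introduction}

Let $Q$ be multiplication by $x$ and $P=-i\,d/dx$ on $L^2(\bR)$. The Howland--Kato problem
asks for which bounded real Borel functions $f,g$ one has
\begin{equation}\label{F-0.1}
i[f(P),g(Q)]\ge0,\qquad i[f(P),g(Q)]\ne0.
\end{equation}
In this situation we call $f$ a {\it partner} of $g$. The first example is due to Howland
\cite{How}. Let $\cK_a$ be the class of bounded real functions having an analytic
continuation $h$ to the strip $|\Im z|<a$ with $\Im h(z)\,\Im z\ge0$. In 1991 Kato \cite{Ka}
proved that the commutator is nonnegative if $f\in\cK_a$, $g\in\cK_b$, and $ab\ge\pi/2$. The
converse, up to a common sign of $f$ and $g$, became known as Kato's conjecture. It makes two
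assertions: the functions in \eqref{F-0.1} belong to Kato classes, and the widths can be
chosen with $ab\ge\pi/2$. Herbst and Kriete \cite{HK} proved that the functions in
\eqref{F-0.1} agree almost everywhere with continuous monotone functions. Froese and Herbst
\cite{FH} showed that these are absolutely continuous, and obtained the conclusion about
strips under exponential moment assumptions.

Recently Frank and Ivanisvili \cite{FI} refuted the assertion on the widths by showing that
$f=g=\arctan$ satisfy \eqref{F-0.1}. Since $\arctan\in\cK_1$, their example does not decide
the first assertion. To our knowledge it has remained open which functions occur in
\eqref{F-0.1}, with no general result between absolute continuity and analyticity.

The kernel of the commutator is a function of $x-y$ times the divided difference
$g^{[1]}(x,y)$, so the problem concerns the Loewner matrices $[g^{[1]}(t_i,t_j)]$. For a
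bounded nonconstant $g$ on $\bR$ these cannot all be positive semidefinite. Our starting
point is the idea of Hiai and Sano \cite{HS}, who built on \cite{BS}: ask only for
{\it conditional} definiteness, which ignores all terms of the form $a(t_i)+a(t_j)$, and
recover a positive semidefinite matrix by subtracting one node. We apply it to
$\log g^{[1]}$, where the ignored terms absorb the decay of $g'$. This logarithm was related
to univalent functions by Loewner \cite{Lo} and Horn \cite{Ho}, and the proof in \cite{FI}
amounts to verifying condition (b) below for $g=\arctan$ and $\psi(t)=|t|$.

For a bounded, continuous, non-decreasing, and nonconstant function $g$ we prove that the
following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $g$ has a partner;
\item[\rm(b)] $g$ is $C^1$ with $g'>0$, and for some continuous even $\psi$ with $\psi(0)=0$
all the matrices $[\psi(t_i-t_j)-\log g^{[1]}(t_i,t_j)]$ are conditionally negative definite;
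\item[\rm(c)] $g$ is strictly increasing and
$$
\int_0^1\sup_{x\in\bR}{|g(x+h)-2g(x)+g(x-h)|\over g(x+h)-g(x-h)}\,{dh\over h}<\infty.
$$
\end{itemize}
This determines the functions occurring in \eqref{F-0.1}. It improves absolute continuity to
$C^1$, and it shows that the first assertion of Kato's conjecture is false as well.

Section 1 contains the technical lemmas, and the above equivalence (Theorem \ref{T-2.1}) is
proved in Section 2. In Section 3 we find the functions having a partner with a prescribed
power tail, in particular those having a dilate of $\arctan$ as a partner. In Section 4 we
determine, up to a dilation, all pairs in \eqref{F-0.1} whose derivatives decay like powers:
the order of decay of each function is exactly the order of smoothness required of the other
(Theorem \ref{T-4.2}). We do not compute the admissible dilations, nor do we describe all
pairs with irregular tails.

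\section{Definitions and lemmas}

A Hermitian kernel $D$ on $\bR^2$ is {\it positive semidefinite} if all the matrices
$[D(t_i,t_j)]_{i,j=1}^n$ are so. It is {\it conditionally negative definite}
({\it c.n.d.}) if $\sum\bar c_ic_jD(t_i,t_j)\le0$ whenever $\sum c_i=0$. We write
$g^{[1]}(x,y):=(g(x)-g(y))/(x-y)$, with the value $g'(x)$ on the diagonal, and
$$
\hat u(\xi):=\int e^{-ix\xi}u(x)\,dx,\quad u_{(\tau)}(x):=\tau^{-1}u(x/\tau),\quad
\Delta_hu(x):=u(x+h)-u(x).
$$
Inner products are linear in the second variable. The letters $c,C$ denote positive
constants, and $u\asymp v$ means $cv\le u\le Cv$. For a bounded non-decreasing $f$ let
$\mu_f$ be its Stieltjes measure and
$$
k_f(t):=\int e^{it\xi}\,d\mu_f(\xi).
$$
For a continuous strictly increasing $g$ and $h>0$ put
$$
\omega_g(h):=\sup_{x\in\bR}{|g(x+h)-2g(x)+g(x-h)|\over g(x+h)-g(x-h)}.
$$
We say that $g$ is {\it regular} if $g$ is $C^1$, $g'>0$, and $\log g'$ is uniformly
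continuous on $\bR$. Conjugation by a dilation and by the Fourier transform shows that
\eqref{F-0.1} is invariant under
\begin{equation}\label{F-1.1}
(f,g)\mapsto\bigl(f(\lambda\,\cdot),g(\cdot/\lambda)\bigr)\quad(\lambda>0),\qquad
(f,g)\mapsto\bigl(g,-f(-\,\cdot)\bigr).
\end{equation}

The first lemma is well known for smooth $g$; see \cite[Lemma 3.3]{HK}.

\begin{lemma}\label{L-1.1}
Let $f$ be bounded and non-decreasing. If $g$ is real, bounded, and Lipschitz, then for
every Schwartz function $u$,
\begin{equation}\label{F-1.2}
2\pi\<u,i[f(P),g(Q)]u\>=\iint\overline{u(x)}\,k_f(x-y)g^{[1]}(x,y)\,u(y)\,dx\,dy.
\end{equation}
If $g$ is real, bounded, and $C^1$, then \eqref{F-1.2} holds for $u\in C_c^\infty(\bR)$, so
the commutator is nonnegative if and only if $k_f(x-y)g^{[1]}(x,y)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Take a real $\zeta\in C_c^\infty(\bR)$ with $\zeta(0)=1$ and let
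$f_R(\xi):=f(\xi)\zeta(\xi/R)$. Then $f_R(P)$ is convolution with
$(2\pi)^{-1}\int e^{it\xi}f_R(\xi)\,d\xi$. Integration by parts gives \eqref{F-1.2} for $f_R$,
with $k_f(t)$ replaced by
$$
\int e^{it\xi}\zeta(\xi/R)\,d\mu_f(\xi)+\int e^{iRt\xi}f(R\xi)\zeta'(\xi)\,d\xi.
$$
This is uniformly bounded. For $t\ne0$ it tends to $k_f(t)$ as $R\to\infty$ by the
Riemann--Lebesgue lemma, because $f(R\xi)\zeta'(\xi)$ converges in $L^1$. Since
$f_R(P)\to f(P)$ strongly, \eqref{F-1.2} follows. If $u$ is supported in a compact interval,
then both sides depend only on the values of $g$ there, which gives the second assertion.
\end{proof}

The next lemma combines the subtraction of a node, as in \cite[Lemma 1.4]{HS}, with
Schoenberg's exponentiation, as in \cite{FI}.

\begin{lemma}\label{L-1.2}
Let $g$ be bounded and $C^1$ with $g'>0$, and let $\psi$ be a continuous even real function
with $\psi(0)=0$. If
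$$
D_{\psi,g}(x,y):=\psi(x-y)-\log g^{[1]}(x,y)
$$
is c.n.d., then $e^{-\psi}=k_f$ for a bounded non-decreasing $f$, and $f$ is a partner of $g$.
\end{lemma}

\begin{proof}
Write $D=D_{\psi,g}$. The kernel $B(x,y):=D(x,0)+D(0,y)-D(x,y)-D(0,0)$ is positive
semidefinite, and so is $e^B$ by the Schur product theorem. With
$d(x):=e^{D(0,0)/2-D(x,0)}$ we see that
$$
e^{-\psi(x-y)}g^{[1]}(x,y)=d(x)e^{B(x,y)}d(y)
$$
is positive semidefinite. Since $\int g^{[1]}(x+t,y+t)\,dt=\int g'\in(0,\infty)$ for all
$x,y$, the function $e^{-\psi}$ is positive definite. Bochner's theorem provides $f$, and
Lemma \ref{L-1.1} gives \eqref{F-0.1}.
\end{proof}

For a measurable $\eta\ge0$ on $(0,\infty)$ with
$\int_0^\infty\eta(y)(y+y^3)^{-1}\,dy<\infty$ define
$$
W_\eta(\xi):={1\over2}\int_0^\infty e^{-y|\xi|}\eta(y)\,dy,
$$
\begin{equation}\label{F-1.3}
\psi_\eta(t):=\int_0^\infty{t^2\over t^2+y^2}\,\eta(y)\,{dy\over y}
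=\int_\bR(1-\cos t\xi)W_\eta(\xi)\,d\xi.
\end{equation}
Then $\psi_\eta$ is continuous and even, and $\psi_\eta(x-y)$ is c.n.d.

We verify conditional definiteness by extending $g$ to an almost conformal map of a strip.
Extension by averages, and its use for comparing Dirichlet integrals, go back to Beurling and
Ahlfors \cite{BA}; see also \cite{Ca,Dy}.

\begin{lemma}\label{L-1.3}
Let $g$ be regular, and let $\chi\in C_c^\infty(-1,1)$ be a complex function with
$\int\chi=0$ and $\int\chi(t)(1+it)^{-1}\,dt=1$. Assume that
\begin{equation}\label{F-1.4}
\biggl|\int\chi(t)g'(x+yt)\,dt\biggr|\le\beta(y)g'(x),\qquad x\in\bR,\ 0<y\le1,
\end{equation}
where $\int_0^1\beta(y)\,dy/y<\infty$. Then there are $\delta\in(0,1)$ and $C_0>0$ such that
$D_{\psi_\eta,g}$ is c.n.d.\ for
$$
\eta(y):=\begin{cases}C_0\beta(y/2),&0<y<\delta,\\ C_0y,&y\ge\delta.\end{cases}
$$
\end{lemma}

\begin{proof}
For a real $v\in C_c^1(\bR)$ let
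$$
E(v):=-{1\over\pi}\iint v'(x)v'(y)\log|x-y|\,dx\,dy={1\over2\pi}\int|\xi||\hat v(\xi)|^2\,d\xi.
$$
This is the Dirichlet integral of the Poisson extension of $v$. By Dirichlet's principle,
$E(v)\le\iint|\nabla U|^2$ for every $U\in C_c^1(\bR\times[0,\infty))$ with $U(\cdot,0)=v$.
Fix a real $v\in C_c^\infty(\bR)$ and extend $v\circ g^{-1}$ by $0$ outside $g(\bR)$. A change
of variables gives
\begin{equation}\label{F-1.5}
-\iint v'(x)v'(y)\log g^{[1]}(x,y)\,dx\,dy=\pi\bigl(E(v\circ g^{-1})-E(v)\bigr).
\end{equation}

Put $\varphi(t):=\chi(t)/(1+it)$, so that $\int\varphi=1$ and $\int t\varphi(t)\,dt=i$. Define
a $C^1$ map $F:\bR^2\to\bC=\bR^2$ with $F(x,0)=g(x)$ by
$$
F(x,y):=\int\varphi(t)g(x+yt)\,dt.
$$
Choose $\delta\in(0,1)$ such that $|g'(x+t)/g'(x)-1|\le1/(8\|\varphi\|_1)\le1/8$ for all $x$
and $|t|\le2\delta$. On the box $|x-x_0|\le\delta$, $|y|<\delta$ we then have
$$
|F_x-g'(x_0)|\le g'(x_0)/8,\qquad|F_y-ig'(x_0)|\le g'(x_0)/8.
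$$
Thus the Jacobian matrix differs from $g'(x_0)I$ by at most $g'(x_0)/4$ in norm, and $F$ is
injective on each such box. Moreover,
$$
|F(x,y)-g(x)-iyg'(x)|\le|y|g'(x)/8,\qquad|y|<\delta.
$$
Hence $\Im F$ has the sign of $y$. If $x_2\ge x_1+\delta$, then
$g(x_2)-g(x_1)\ge{7\over8}\delta\max_jg'(x_j)$, so $\Re F(x_1,y_1)<\Re F(x_2,y_2)$ for
$|y_1|,|y_2|<\delta$. Therefore $F$ is a $C^1$ diffeomorphism of the strip $|y|<\delta$ onto
an open set.

Let $\kappa\ge1$ be the ratio of the singular values of the Jacobian matrix. These values lie
between ${3\over4}g'(x)$ and ${5\over4}g'(x)$, and their difference is $|F_x+iF_y|$, which is
the left-hand side of \eqref{F-1.4}. So $\kappa\le\min\{2,1+2\beta(y)\}$ for $0<y<\delta$.
Let $V\in C_c^1(\bR\times[0,\delta))$ with $V(\cdot,0)=v$. Applying Dirichlet's principle to
$V\circ F^{-1}$, extended by $0$, and changing variables, we obtain
\begin{equation}\label{F-1.6}
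E(v\circ g^{-1})\le\iint_{0<y<\delta}\kappa\,|\nabla V|^2.
\end{equation}
Let $H$ be the Poisson extension of $v$, and let $\theta\in C_c^\infty([0,\delta))$ equal $1$
on $[0,\delta/2]$. Since $H$ and $\nabla H$ are square integrable on the strip, a cutoff in
$x$ shows that \eqref{F-1.6} also holds for $V=\theta(y)H$. By Plancherel's theorem,
\begin{align*}
E(v\circ g^{-1})-E(v)
&\le2\iint_{0<y<\delta/2}\beta(y)|\nabla H|^2
+C\iint_{\delta/2<y<\delta}\bigl(H^2+|\nabla H|^2\bigr)\\
&\le C\int|\hat v(\xi)|^2\biggl(\xi^2\int_0^\delta\beta(y/2)e^{-y|\xi|}\,dy
+(1+\delta|\xi|)e^{-\delta|\xi|}\biggr)d\xi.
\end{align*}
Note that $(1+\delta|\xi|)e^{-\delta|\xi|}=\xi^2\int_\delta^\infty ye^{-y|\xi|}\,dy$ for
$\xi\ne0$. Hence, for a large $C_0$ independent of $v$, the quantity \eqref{F-1.5} is at most
$$
\int\xi^2|\hat v(\xi)|^2W_\eta(\xi)\,d\xi=-\iint v'(x)v'(y)\psi_\eta(x-y)\,dx\,dy.
$$
That is, $\iint v'(x)v'(y)D_{\psi_\eta,g}(x,y)\,dx\,dy\le0$. If $c_i\in\bR$ and $\sum c_i=0$,
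then the mollifications of $\sum c_i\delta_{t_i}$ are of the form $v'$. As the kernel is
continuous, real, and symmetric, it is c.n.d.
\end{proof}

The following is essentially due to Carleson \cite{Ca}. We give a proof since $\omega_g$ is
not assumed to be monotone.

\begin{lemma}\label{L-1.4}
If $g$ is continuous and strictly increasing with $\int_0^1\omega_g(h)\,dh/h<\infty$, then $g$
is regular.
\end{lemma}

\begin{proof}
Since $\int_1^2\sum_{j\ge1}\omega_g(2^{-j}t)\,dt/t<\infty$, there is an $h_0>0$ such that
$h_j:=2^{-j}h_0$ satisfy $\sum_{j\ge0}\omega_g(h_j)\le1/2$. For
$A_j(x):=g^{[1]}(x,x+h_j)$ we have $|A_{j+1}/A_j-1|\le\omega_g(h_{j+1})$, so $\log A_j$
converges uniformly on $\bR$. As $\int_a^bA_j\to g(b)-g(a)$, it follows that $g$ is $C^1$,
$g'>0$, and the limit is $\log g'$. Furthermore, $g'\le CA_j$ and $A_j(x+h_j)\le3A_j(x)$.
Hence
$$
(\log A_j)'(x)={g'(x+h_j)-g'(x)\over h_jA_j(x)}
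$$
is bounded for each $j$, and $\log g'$ is a uniform limit of Lipschitz functions.
\end{proof}

The last lemma goes in the opposite direction. The part of the commutator joining negative to
positive frequencies is essentially a Hankel operator with symbol $g$, and positivity bounds
it by the diagonal parts. Hankel operators were used in a related way by Peller \cite{Pe} to
find necessary conditions for operator Lipschitz functions.

\begin{lemma}\label{L-1.5}
Let $f$ be non-decreasing with $\mu_f(\bR)=1$, $\mu_f((-1,1))\ge1/2$, and $|k_f|^2\ge1/2$ on
$[-8,8]$. Let $n\in\bN$ and
$$
m(\tau):=\mu_f(\{\xi:1\le\tau|\xi|\le2\})+\tau^n,
$$
so that $\int_0^1m(\tau)\,d\tau/\tau\le\log2+1$. Let $g$ be bounded and $C^1$ with $g'>0$ and
$i[f(P),g(Q)]\ge0$. Then, with $C$ depending only on $f$ and $n$, we have for all $x_0\in\bR$
and $0<h\le1/n$,
\begin{align}
g'(x)&\le Cg'(x_0)\quad\mbox{if $|x-x_0|\le1$},\label{F-1.7}\\
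\omega_g(h)&\le C\biggl(h+\int_0^1\min\Bigl\{{\tau\over h},{h\over\tau}\Bigr\}
m(\tau)\,{d\tau\over\tau}\biggr),\label{F-1.8}\\
{|\Delta_h^ng'(x_0)|\over g'(x_0)}&\le C\biggl(h^n+\int_0^1
\min\Bigl\{1,{h^n\over\tau^n}\Bigr\}m(\tau)\,{d\tau\over\tau}\biggr).\label{F-1.9}
\end{align}
\end{lemma}

\begin{proof}
The $2\times2$ minors of the kernel in Lemma \ref{L-1.1} give
$$
{g'(x)g'(y)\over(g(y)-g(x))^2}\ge{1\over2(y-x)^2},\qquad0<|y-x|\le8.
$$
For $0<t\le4$, integration over $y\in[x+t,x+2t]$ yields $g(x+t)-g(x)\le4tg'(x)$. The same
holds to the left of $x$. Hence, for every interval $J$,
\begin{equation}\label{F-1.10}
\int_Jg'\le4|J|g'(x)\quad\mbox{if $x\in J$ and $|J|\le4$}.
\end{equation}

Let $I:=[x_0-2,x_0+2]$, and let $G$ be the continuous function that equals $g$ on $I$ and is
constant on each side of $I$. Fix $x$ with $|x-x_0|\le1$ and $\tau\in(0,1]$. For every bounded
interval $J\ni x$ we have
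$$
\iint_{J^2}G^{[1]}=2\int_JG'(t)\iint_{y<t<z,\ y,z\in J}{dy\,dz\over z-y}\,dt
\le2|J|\int_JG'\le8|J|^2g'(x),
$$
by $z-y\ge2\sqrt{(z-t)(t-y)}$ and \eqref{F-1.10} for $J\cap I$.

Let $u,v$ be Schwartz functions with $\hat u,\hat v$ supported in $[1,2]$. Put
$U:=u_{(\tau)}(\cdot-x)$, $V:=v_{(\tau)}(\cdot-x)$, and $w:=\overline U+\lambda V$ with
$|\lambda|=1$. Then $|w(y)|\le C\tau^{-1}(1+|y-x|/\tau)^{-n-2}$, where constants may for the
moment depend on $u,v$. Summing over the squares $J^2$ with $J=[x-2^j\tau,x+2^j\tau]$,
$j\ge0$, we obtain
\begin{align}
\iint_{\bR^2}|w(y)w(z)|G^{[1]}(y,z)\,dy\,dz&\le Cg'(x),\label{F-1.11}\\
\iint_{\bR^2\setminus I^2}|w(y)w(z)|G^{[1]}(y,z)\,dy\,dz&\le C\tau^ng'(x).\nonumber
\end{align}
Since $k_f(y-z)G^{[1]}(y,z)$ is positive semidefinite on $I^2$, \eqref{F-1.2} implies that
$$
\<w,i[f(P),G(Q)]w\>\ge-C\tau^ng'(x).
$$
Now $\hat w$ is supported in $\Sigma:=\{1\le\tau|\xi|\le2\}$. Write $f=f_1+f_2$, where
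$\mu_{f_1}$ is the restriction of $\mu_f$ to $\Sigma$. By \eqref{F-1.2} and \eqref{F-1.11},
$f_1$ contributes at most $C\mu_f(\Sigma)g'(x)$ to the left-hand side. The function $f_2$ is
constant inside each of the two components of $\Sigma$, and its two values differ by
$\gamma:=\mu_f(\{\tau|\xi|<1\})\ge1/2$. So $f_2(P)w$ is a real multiple of $w$ plus
$\gamma\lambda V$, and
$$
\<w,i[f_2(P),G(Q)]w\>=-2\,\Im\<f_2(P)w,Gw\>=2\gamma\,\Im\biggl(\lambda\int UVG\biggr).
$$
Since $\lambda$ is arbitrary, we conclude that
\begin{equation}\label{F-1.12}
\biggl|\int UVG\biggr|\le Cm(\tau)g'(x).
\end{equation}

Fix $u\ne0$ as above with $\hat u\ge0$, and let $\varphi:=\Re(u^2)$. Then $\hat\varphi$ is
even, nonnegative, and supported in $2\le|\xi|\le4$. We normalize $u$ by
$\int_0^\infty\hat\varphi(\tau)\,d\tau/\tau=1$. Each derivative of $u^2$ is a sum of products
of two derivatives of $u$. Hence \eqref{F-1.12} shows that $a_\tau:=\varphi_{(\tau)}*G$
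satisfies
\begin{equation}\label{F-1.13}
|a_\tau^{(j)}(x)|\le C\tau^{1-j}m(\tau)g'(x),\qquad0\le j\le n+1.
\end{equation}
Define a Schwartz function $\Phi$ by
$\hat\Phi(\xi):=1-\int_0^1\hat\varphi(\tau\xi)\,d\tau/\tau$. Then $\int\Phi=1$ and
$\Phi_{(\sigma)}-\Phi_{(\rho)}=\int_\sigma^\rho\varphi_{(\tau)}\,d\tau/\tau$. Letting
$\sigma\searrow0$ we have, for $0<\rho\le1$,
\begin{equation}\label{F-1.14}
g^{(j)}(x)=\Phi_{(\rho)}*G^{(j)}(x)+\int_0^\rho a_\tau^{(j)}(x)\,{d\tau\over\tau},\qquad j=0,1.
\end{equation}
By \eqref{F-1.13} we can choose $\rho$, depending only on $f$ and $n$, so that for $j=1$ the
integral is at most $g'(x)/2$. Then $g'(x)\le C\int_Ig'\le Cg'(x_0)$ by \eqref{F-1.10}, which
is \eqref{F-1.7}.

Finally, use \eqref{F-1.14} with $\rho=1$. The derivatives of $\Phi*G$ of orders
$1,\dots,n+1$ are bounded by $C\int_Ig'\le Cg'(x_0)$. By \eqref{F-1.13} and \eqref{F-1.7},
\begin{align*}
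|\Delta_h^2a_\tau(x_0-h)|&\le C\min\{\tau,h^2/\tau\}\,m(\tau)g'(x_0),\\
|\Delta_h^na_\tau'(x_0)|&\le C\min\{1,h^n/\tau^n\}\,m(\tau)g'(x_0).
\end{align*}
These give \eqref{F-1.9}, and also \eqref{F-1.8} because $g(x_0+h)-g(x_0-h)\ge chg'(x_0)$ by
\eqref{F-1.7}.
\end{proof}

\section{Functions with a partner}

By the theorem of Herbst and Kriete \cite{HK} quoted in the Introduction, we may assume that
both functions in \eqref{F-0.1} are continuous and monotone. Neither is constant, and both
signs may be changed at once. So the next theorem covers every function occurring in
\eqref{F-0.1}.

\begin{thm}\label{T-2.1}
Let $g$ be a bounded, continuous, non-decreasing, and nonconstant function on $\bR$. The
following three conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $g$ has a partner;
\item[\rm(b)] $g$ is $C^1$ with $g'>0$, and $\psi(x-y)-\log g^{[1]}(x,y)$ is c.n.d.\ for some
continuous even real function $\psi$ with $\psi(0)=0$;
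\item[\rm(c)] $g$ is strictly increasing and $\int_0^1\omega_g(h)\,dh/h<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (a) is Lemma \ref{L-1.2}.

(a) $\Rightarrow$ (c).\enspace
Let $f$ be a monotone partner, and let $g_j$ be the convolution of $g$ with the centered
Gaussian density of variance $1/j$. Then $g_j$ is bounded and smooth, $g_j'>0$, and $g_j\to g$
pointwise. Since translations commute with $f(P)$, we have $i[f(P),g_j(Q)]\ge0$. If $f$ were
non-increasing, Lemma \ref{L-1.1} for $-f$ would produce a positive semidefinite kernel with
negative diagonal. So $f$ is non-decreasing.

Condition (c) is invariant under dilations. After multiplying $f$ by a constant and using
\eqref{F-1.1} with a large $\lambda$, we may therefore assume that $f$ is as in Lemma
\ref{L-1.5}. Apply that lemma with $n=1$ to $g_j$; the constants do not depend on $j$. From
\eqref{F-1.7} we get $\Delta_hg(x)\le C\Delta_hg(y)$ for $h>0$ and $|x-y|\le1$. So if $g$ were
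constant on an interval, it would be constant on $\bR$. Thus $g$ is strictly increasing, and
\eqref{F-1.8} passes from $g_j$ to $g$. Since
$\int_0^\infty\min\{\tau/h,h/\tau\}\,dh/h=2$, it follows that
$$
\int_0^1\omega_g(h)\,{dh\over h}\le C\biggl(1+2\int_0^1m(\tau)\,{d\tau\over\tau}\biggr)<\infty.
$$

(c) $\Rightarrow$ (b).\enspace
By Lemma \ref{L-1.4}, $g$ is regular. Take an even $\zeta\in C_c^\infty(-1,1)$ with
$\zeta\ge0$ and $\zeta\ne0$. As
$\int t\zeta(t)(1+it)^{-1}\,dt=-i\int t^2\zeta(t)(1+t^2)^{-1}\,dt\ne0$, a multiple $\chi$ of
$t\zeta(t)$ is admissible in Lemma \ref{L-1.3}. Since $\chi'$ is even and $\int_0^1\chi'=0$,
$$
\int\chi(t)g'(x+yt)\,dt=-{1\over y}\int_0^1\chi'(t)\bigl(g(x+yt)-2g(x)+g(x-yt)\bigr)\,dt.
$$
Regularity gives $g(x+y)-g(x-y)\le Cyg'(x)$ for $0<y\le1$. Hence \eqref{F-1.4} holds with
$\beta(y):=C\int_0^1\omega_g(yt)\,dt$, and
$\int_0^1\beta(y)\,dy/y\le C\int_0^1\omega_g(h)\,dh/h$. Lemma \ref{L-1.3} now yields (b).
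\end{proof}

Combining the theorem with Lemma \ref{L-1.4} and \eqref{F-1.1}, we obtain the following
improvement of \cite[Theorem 1.1]{FH}.

\begin{cor}\label{C-2.2}
Let $f,g$ satisfy \eqref{F-0.1}. After a change on null sets and possibly a common change of
sign, $f$ and $g$ are $C^1$ with strictly positive derivatives, and $\log f'$ and $\log g'$ are
uniformly continuous on $\bR$.
\end{cor}

\begin{remark}\label{R-2.3}\rm
No H\"older condition on $g'$ can be added to the corollary. Let
$$
g'(x)={2+S(x)\over1+x^2},\qquad S(x):=\sum_{j\ge1}{\cos2^jx\over2j^2}.
$$
From $g(x+h)-2g(x)+g(x-h)=\int_0^h(g'(x+t)-g'(x-t))\,dt$ we get
$$
\omega_g(h)\le Ch+C\sum_{j\ge1}j^{-2}\min\{2^jh,(2^jh)^{-1}\},\qquad0<h\le1.
$$
So (c) holds and $g$ has a partner. On the other hand, for $\zeta\in C_c^\infty(\bR)$ with
$\int\zeta=1$ we have $\widehat{\zeta S}(2^j)=1/(4j^2)+O(2^{-j})$. Hence $g'$ is not H\"older
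continuous on any interval, and in particular $g$ belongs to no Kato class.
\end{remark}

\begin{remark}\label{R-2.4}\rm
Regularity alone is not sufficient. In the above formula for $g'$, take instead an odd
continuous $S$ with compact support such that $|S|\le1$ and $S(x)=1/\log(1/x)$ for small
$x>0$. Then $g$ is regular, but the choice $x=0$ shows that $\omega_g(h)\ge c/\log(1/h)$ for
small $h$. So $g$ has no partner.
\end{remark}

\section{Examples: partners with power tails}

For $s>0$ let $w_s(x):=(1+x^2)^{-(1+s)/2}$, and let $f_s$ be the distribution function of the
probability density proportional to $w_s$. For example, $f_1={1\over2}+{1\over\pi}\arctan$.
The function $k_{f_s}$ is positive and even, as recalled below, and we write
$\ell_s:=-\log k_{f_s}$.

\begin{thm}\label{T-3.1}
Let $g$ be as in Theorem \ref{T-2.1}, let $s>0$, and let $n$ be the smallest integer greater
than $s$. The following four conditions are equivalent:
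\begin{itemize}
\item[\rm(a)$_s$] $g$ has a non-decreasing partner $f$ with
$\mu_f(\{|\xi|\ge R\})=O(R^{-s})$ as $R\to\infty$;
\item[\rm(b)$_s$] $g$ is $C^1$ with $g'>0$, and $\ell_s((x-y)/\eps)-\log g^{[1]}(x,y)$ is
c.n.d.\ for all sufficiently small $\eps>0$;
\item[\rm(c)$_s$] $g$ is regular and $\sup_x|\Delta_h^ng'(x)|/g'(x)=O(h^s)$ as $h\searrow0$;
\item[\rm(d)$_s$] $i[f_s(\eps P),g(Q)]$ is nonnegative and nonzero for all sufficiently small
$\eps>0$.
\end{itemize}
\end{thm}

\begin{proof}
(b)$_s$ $\Rightarrow$ (d)$_s$ follows from Lemma \ref{L-1.2}, and (d)$_s$ $\Rightarrow$
(a)$_s$ is clear.

(a)$_s$ $\Rightarrow$ (c)$_s$.\enspace
By Corollary \ref{C-2.2}, $g$ is regular. Both conditions are invariant under dilations, so we
may normalize $f$ as in Lemma \ref{L-1.5}. Then $m(\tau)\le C\tau^s$ for $\tau\le1$, and the
right-hand side of \eqref{F-1.9} is $O(h^s)$ since $0<s<n$.

(c)$_s$ $\Rightarrow$ (b)$_s$.\enspace
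Since $(1+it)^{-1}$ is not a polynomial, we can choose $\chi$ in Lemma \ref{L-1.3} with
$\int t^j\chi(t)\,dt=0$ for $0\le j<n$. Whitney's theorem \cite{Wh} says that a continuous
function on a compact interval, whose $n$th differences there are bounded by $M$, is uniformly
within $C_nM$ of a polynomial of degree less than $n$. Applied to $g'$ on $[x-y,x+y]$, it
gives \eqref{F-1.4} with $\beta(y)=Cy^s$. Put $\eta_0(y):=y^s$ for $y\le1$ and $\eta_0(y):=y$
for $y\ge1$. By Lemma \ref{L-1.3}, $D_{\psi_\eta,g}$ is c.n.d.\ for some $\eta\le C\eta_0$.

Let $\nu:=s/2$. In terms of Bessel functions, $k_{f_s}(t)$ is a positive multiple of
$|t|^\nu K_\nu(|t|)$, so $\ell_s'=K_{\nu-1}/K_\nu$ on $(0,\infty)$. A formula of Grosswald
\cite{Gr} (see also \cite{Is}) states that, for $t>0$,
$$
{K_{\nu-1}(t)\over tK_\nu(t)}=\int_0^\infty{\theta(y)\over t^2+y^2}\,dy,\qquad
\theta(y):={4\over\pi^2y\,(J_\nu(y)^2+Y_\nu(y)^2)}.
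$$
Integrating in $t$ and setting $\Theta(y):=\int_0^y\theta$, we find that
$$
\ell_s(t)={1\over2}\int_0^\infty\log(1+t^2/y^2)\,\theta(y)\,dy=\psi_\Theta(t).
$$
The standard asymptotics of $J_\nu,Y_\nu$ give $\theta(y)\asymp y^{s-1}$ on $(0,1]$ and
$\theta\asymp1$ on $[1,\infty)$, so $\Theta\asymp\eta_0$. Hence, for small $\eps$,
$$
\Theta(y/\eps)\ge c\,\eps^{-\min\{s,1\}}\eta_0(y)\ge\eta(y),\qquad y>0.
$$
Thus $\ell_s(t/\eps)-\psi_\eta(t)$ has the form \eqref{F-1.3} with the nonnegative function
$\Theta(\cdot/\eps)-\eta$. The kernel in (b)$_s$ is therefore a sum of two c.n.d.\ kernels.
\end{proof}

The case $s=1$ concerns the function used by both Howland \cite{How} and Frank and Ivanisvili
\cite{FI}.

\begin{cor}\label{C-3.2}
Let $g$ be as in Theorem \ref{T-2.1}. Then $\arctan(\eps\,\cdot)$ is a partner of $g$ for some
$\eps>0$ if and only if $g$ is regular and satisfies the Zygmund condition
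$$
|g'(x+h)-2g'(x)+g'(x-h)|\le Chg'(x),\qquad x\in\bR,\ 0<h\le1.
$$
\end{cor}

\section{Pairs of functions}

So far one of the two functions has been at our disposal. In this section both are prescribed,
and both may be rough. We use the elementary bounds $w_s*w_s\le Cw_s$ and
$|Z_{(\tau)}|*w_s\le Cw_s$, the latter for a fixed Schwartz function $Z$ and all
$\tau\in(0,1]$. For $\varphi\in L^1(\bR)$ write
$\check\varphi(t):=\int e^{it\xi}\varphi(\xi)\,d\xi$.

\begin{lemma}\label{L-4.1}
Let $\varphi\asymp w_s$, with $\check\varphi$ compactly supported, and let $\rho\le Cw_s$ be a
probability density. For every sufficiently small $\eps>0$ there is a function
$\lambda\in L^1(\bR)$ such that $\lambda\ge\varphi/2$ and
$\check\varphi(t)=\check\lambda(t)\check\rho(\eps t)$.
\end{lemma}

\begin{proof}
Take a real Schwartz function $Z$ with $\check Z=1$ on the support of $\check\varphi$, and let
$$
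R(p):=Z(p)-Z*\rho_{(\eps)}(p)=\int\bigl(Z(p)-Z(p-q)\bigr)\rho_{(\eps)}(q)\,dq.
$$
For $|q|\le1$ the difference in the integral is at most $C|q|w_s(p)$ in modulus, and for
$|q|>1$ we have $\rho_{(\eps)}(q)\le C\eps^sw_s(q)$. Hence $\sup|R|/w_s\to0$ as
$\eps\searrow0$. For small $\eps$ the series
$\lambda:=\varphi+\varphi*R+\varphi*R*R+\cdots$ therefore converges, and
$|\lambda-\varphi|\le\varphi/2$. On the support of $\check\varphi$ we have
$1-\check R(t)=\check\rho(\eps t)$, which gives the factorization.
\end{proof}

\begin{thm}\label{T-4.2}
Let $r,s>0$, and let $f,g$ be real $C^1$ functions with $f'\asymp w_s$ and $g'\asymp w_r$. The
following three conditions are equivalent:
\begin{itemize}
\item[$(\alpha)$] $i[f(\eps P),g(Q)]\ge0$ for some $\eps>0$;
\item[$(\beta)$] $i[f(\eps P),g(Q)]\ge0$ for all sufficiently small $\eps>0$;
\item[$(\gamma)$] $g$ satisfies {\rm(c)}$_s$ and $f$ satisfies {\rm(c)}$_r$ of Theorem
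\ref{T-3.1}.
\end{itemize}
\end{thm}

\begin{proof}
$(\beta)\Rightarrow(\alpha)$ is trivial. The commutator is nonzero by Lemma \ref{L-1.1}, so
$(\alpha)\Rightarrow(\gamma)$ follows from Theorem \ref{T-3.1} and \eqref{F-1.1}.

$(\gamma)\Rightarrow(\beta)$.\enspace
For $0<\eps\le1$ put $G(x):=\eps^{-1}g(\eps x)$, so that
$G^{[1]}(x,y)=g^{[1]}(\eps x,\eps y)$. By \eqref{F-1.1} it suffices to prove, for small $\eps$,
that $\<u,i[f(P),G(Q)]u\>\ge0$ for all $u\in C_c^\infty(\bR)$. The constants below do not
depend on $u$, $\eps$, or the integers $l,N$.

Let $\|u\|_*^2:=\int w_s|\hat u|^2$, the squared norm of the Sobolev space $H^{-(1+s)/2}$. Take
$\zeta\in C_c^\infty(-1,1)$ with $\sum_{j\in\bZ}\zeta(\cdot-j)=1$, and put
$u_j:=\zeta(\cdot-j)u$. Let $q:=\lceil(1+s)/2\rceil$ and note that $q<1+s$. We use two standard
facts. The first is the localization principle \cite[Section 2.4.7]{Tr},
\begin{equation}\label{F-4.1}
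\|u\|_*^2\asymp\sum_j\|u_j\|_*^2.
\end{equation}
The second follows from the Leibniz rule in $H^q$ by duality and interpolation: if $v$ is
supported in an interval $J$, then
\begin{equation}\label{F-4.2}
\|bv\|_*\le C\max_{0\le p\le q}\ \sup_{J+[-1,1]}|b^{(p)}|\ \|v\|_*.
\end{equation}

We first decompose $f$. Let $\Phi$ be a real even Schwartz function such that $\hat\Phi=1$ on
$[-1,1]$ and $\hat\Phi=0$ outside $[-2,2]$. For $l\ge0$ put $F_l:=\Phi_{(2^{-l})}*f$ and
$e_l:=F_{l+1}-F_l$. Then $f=F_N+\sum_{l\ge N}e_l$ uniformly. Let $n$ be the smallest integer
greater than $r$. The Fourier transform of $\Phi_{(1/2)}-\Phi$ is supported in
$1\le|t|\le4$, where $t(e^{it}-1)\ne0$. So $\Phi_{(1/2)}-\Phi=\Delta_1^n\Psi'$ with a Schwartz
function $\Psi$, and $e_l=h\Psi_{(h)}*\Delta_h^nf'$ for $h=2^{-l}$. Condition (c)$_r$ gives
\begin{equation}\label{F-4.3}
|e_l^{(p)}|\le C_p2^{-l(1+r-p)}w_s,\qquad p=0,1,2,\dots.
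\end{equation}
In particular, $f'/2\le F_N'\le2f'$ for all large $N$, and we consider only such $N$. The same
decomposition applied to $g$ shows that $g$ is $C^q$ with $|g^{(p)}|\le Cw_r$ for
$1\le p\le q$. Consequently,
\begin{equation}\label{F-4.4}
|G^{(p)}(x)|\le Cg'(\eps x)\le C\int_x^{x+1}g'(\eps y)\,dy,\qquad1\le p\le q.
\end{equation}

Next we bound the contribution of $F_N$ from below. Let
$g_1(x):=\int\tanh(x-z)g'(z)\,dz$. Every derivative of $g_1$ of positive order is $O(w_r)$. So
for a small fixed $c_0>0$ the function $g_2:=g-c_0g_1$ satisfies $g_2'\ge g'/2$ and (c)$_s$. By
Theorem \ref{T-3.1} there is a probability density $\rho_2\le Cw_s$ such that
$\check\rho_2(x-y)g_2^{[1]}(x,y)$ is positive semidefinite. For $g_1$ we use the identity
behind Kato's rank one example \cite{Ka}:
$$
{x-y\over\sinh(x-y)}\,g_1^{[1]}(x,y)=\int\sech(x-z)\,\sech(y-z)\,g'(z)\,dz.
$$
Here $t/\sinh t=\check\rho_1(t)$ for an exponentially decaying probability density $\rho_1$.
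Apply Lemma \ref{L-4.1} to $\varphi=F_N'$ with $\rho_1$ and with $\rho_2$. For $\eps$ smaller
than some $\eps_N>0$ we get $\lambda_1,\lambda_2\ge f'/4$ such that
\begin{align*}
k_{F_N}(x-y)G^{[1]}(x,y)
&=c_0\check\lambda_1(x-y)\,\check\rho_1(\eps x-\eps y)g_1^{[1]}(\eps x,\eps y)\\
&\quad+\check\lambda_2(x-y)\,\check\rho_2(\eps x-\eps y)g_2^{[1]}(\eps x,\eps y).
\end{align*}
The second term is positive semidefinite by the Schur product theorem. With
$S_z(x):=\sech(\eps x-z)$, it follows from \eqref{F-1.2} and \eqref{F-4.1} that
$$
\<u,i[F_N(P),G(Q)]u\>\ge c\int\|S_zu\|_*^2\,g'(z)\,dz
\ge c\sum_j\int_{|z-\eps j|\le1}\|S_zu_j\|_*^2\,g'(z)\,dz.
$$
For $|z-\eps j|\le1$, \eqref{F-4.2} with $b=1/S_z$ gives $\|u_j\|_*\le C\|S_zu_j\|_*$. Hence
\begin{equation}\label{F-4.5}
\<u,i[F_N(P),G(Q)]u\>\ge c\sum_jg'(\eps j)\|u_j\|_*^2,\qquad0<\eps<\eps_N.
\end{equation}

It remains to estimate $T_l:=i[e_l(P),G(Q)]$ for $l\ge N$. Divide $\bZ$ into blocks $B$ of
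$2^{l+3}$ consecutive integers, and put
$$
u_B:=\sum_{j\in B}u_j,\qquad M_B:=\int_{{\rm dist}(y,B)\le2^{l+5}}g'(\eps y)\,dy.
$$
By \eqref{F-4.1} and \eqref{F-4.2}, $\|u_B\|_*^2\le C\sum_{j\in B}\|u_j\|_*^2$. The convolution
kernel of $e_l(P)$ is supported in $|t|\le2^{l+2}$, so $\<u_B,T_lu_{B'}\>=0$ unless $B$ and
$B'$ are equal or adjacent. In that case replace $G$ by $G-G(\min B)$, which does not change
$T_l$. By \eqref{F-4.4} and \eqref{F-4.2}, multiplication by this function increases
$\|u_B\|_*$ and $\|u_{B'}\|_*$ by a factor of at most $C\min\{M_B,M_{B'}\}$. Using
\eqref{F-4.3} with $p=0$ on each of the two terms of the commutator, we get
$$
|\<u_B,T_lu_{B'}\>|\le C2^{-l(1+r)}\bigl(M_B\|u_B\|_*^2+M_{B'}\|u_{B'}\|_*^2\bigr).
$$
Summation over the blocks and then over $l$ gives
\begin{align*}
\sum_{l\ge N}|\<u,T_lu\>|
&\le C\sum_j\|u_j\|_*^2\sum_{l\ge N}2^{-l(1+r)}\int_{|y-j|\le2^{l+6}}g'(\eps y)\,dy\\
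&\le C\sum_j\|u_j\|_*^2\int{g'(\eps y)\over(2^N+|y-j|)^{1+r}}\,dy.
\end{align*}
Where $\eps|y-j|\le{1\over2}(1+\eps|j|)$ we have $g'(\eps y)\le Cg'(\eps j)$, so this region
contributes at most $C2^{-Nr}g'(\eps j)$ to the last integral. The complementary region
contributes at most
$$
C\biggl({\eps\over1+\eps|j|}\biggr)^{1+r}\int g'(\eps y)\,dy\le C\eps^rg'(\eps j).
$$
Together with \eqref{F-4.5} this yields, for $0<\eps<\eps_N$,
$$
\<u,i[f(P),G(Q)]u\>\ge\bigl(c-C2^{-Nr}-C\eps^r\bigr)\sum_jg'(\eps j)\|u_j\|_*^2.
$$
Choosing first $N$ large and then $\eps$ small proves $(\beta)$.
\end{proof}

\begin{cor}\label{C-4.3}
There are $f,g$ satisfying \eqref{F-0.1} such that neither $f$ nor $g$ is twice differentiable
at any point.
\end{cor}

\begin{proof}
Let $0<s<1$ and define $g$ by $g(0)=0$ and
$$
g'(x):=w_s(x)\biggl(2+(2^s-1)\sum_{j\ge1}2^{-js}\cos2^jx\biggr).
$$
The bracket takes values in $[1,3]$. It is a Weierstrass function, which is H\"older
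continuous of order $s$ and nowhere differentiable \cite{Ha}. So $g'\asymp w_s$ and $g$
satisfies (c)$_s$. By Theorem \ref{T-4.2}, $f:=g(\eps\,\cdot)$ is a partner of $g$ for all
small $\eps>0$.
\end{proof}

\end{document}
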